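\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\renewcommand{\d}{\mathrm d}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spec}{spec}

\title[Unbinding of non-crossing Brownian strings]{On the unbinding transition of bundles of non-crossing Brownian strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ non-crossing Brownian strings, where neighbors attract through a potential of strength $\beta$ with a single attractive region and a tail $O(y^{-2-\alpha})$. In 1993--94, Netz and Lipowsky observed numerically that such bundles unbind at the critical point $\beta_c$ of a single pair, with exponents that appeared to vary with $N$ and with the line tensions. Hiergeist, L\"assig and Lipowsky predicted that the true exponents are universal, and are masked by slowly decaying corrections. We prove this for every $N$ and arbitrary tensions, and compute the leading correction, whose relative size is of order $1/|\log(\beta-\beta_c)|$. For identical strings we further obtain the asymptotics of the free energy uniformly in $N$. These show that the Bethe ansatz formula holds precisely when $N^2\ll|\log(\beta-\beta_c)|$, and that the infinite stack has a different singularity: its free energy per string is asymptotic to an explicit multiple of $(\beta-\beta_c)^2|\log(\beta-\beta_c)|$.
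\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Steps on a crystal surface, domain walls in an adsorbed monolayer and stretched polymers in the plane are all modeled by directed random lines, or strings, that cannot cross. When neighboring strings attract, the attraction competes with their entropic repulsion. At low temperature the strings are bound into a bundle, and at a critical temperature the bundle falls apart. This unbinding transition is the planar analog of the one found by Lipowsky and Leibler~\cite{LL86} for membranes. For two strings it reduces to a Schr\"odinger operator on the half-line, and the free energy vanishes quadratically at the critical point.

For three or more strings, several competing pictures have been proposed. The necklace model of Fisher~\cite{Fisher84}, which only rewards reunions of all the strings, gives a first order transition for $N\geq3$ identical strings, and tension-dependent exponents for three dissimilar ones~\cite{FG88}. Netz and Lipowsky~\cite{NL93,NL94} studied small bundles with a potential well between neighbors numerically. They found that the critical temperature does not depend on $N$, whereas the exponents measured over the accessible scales depend both on $N$ and on the tensions. On the other hand, Burkhardt and Schlottmann~\cite{BS93} and Hiergeist, L\"assig and Lipowsky~\cite{HLL94} solved models with contact interactions by the Bethe ansatz (see also the mean-field theory of Helfrich~\cite{Helfrich93}). There the exponents are those of a pair, and near the transition the free energy is $(N^3-N)/6$ times that of a pair, as for McGuire's bound state~\cite{McGuire64}. It was predicted in~\cite{HLL94} that this critical behavior extends to potentials decaying faster than the inverse square of the distance, and that the numerical exponents result from a marginally irrelevant repulsion between triples of strings (cf.~\cite{Lassig94}).

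Exact solutions are also available for three lattice walks with contact rewards~\cite{Essam03,TOR16}. Outside such solvable cases, we know of no proof of these predictions, even for the location of the critical point. Moreover, the Bethe ansatz formula cannot describe a macroscopic stack, as it grows like $N^3$ while the free energy is at most linear in $N$. In this work we prove the predictions for Brownian strings with nearest-neighbor potentials having a single attractive region, and determine what replaces the Bethe ansatz formula when $N$ is large.

Fix $N\geq2$ and diffusivities (inverse line tensions) $D_1,\ldots,D_N>0$, and put $n=N-1$. Let $X_1,\ldots,X_N$ be independent Brownian motions, $X_j$ having variance $D_j$ per unit time. The gaps $Y_i=X_{i+1}-X_i$ form a Brownian motion in $\R^n$, whose covariance matrix $A$ is given by
\[
\langle v,Av\rangle=\sum_{j=1}^N D_j(v_j-v_{j-1})^2\qquad(v\in\R^n,\ v_0=v_N=0)\,.
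\]
Call a measurable function $V:(0,\infty)\to\R$ \emph{admissible} if it is positive on a set of positive measure and, for some $C,\alpha>0$ and $y_*\geq0$,
\begin{equation}\label{eq:adm}
|V(y)|\leq C(1+y)^{-2-\alpha}\,,\qquad V\leq0\ \text{ on }(0,y_*)\,,\qquad V\geq0\ \text{ on }(y_*,\infty)\,.
\end{equation}
Positive values of $V$ are attractive, so this covers square wells, as well as a soft repulsive core followed by an attractive tail. Given admissible $V_1,\ldots,V_n$, strengths $\beta_1,\ldots,\beta_n\geq0$ and $x,x'\in\R_+^n=(0,\infty)^n$, define the partition function
\begin{equation}\label{eq:K}
K_T(x,x')=\mathbf E^{x,x',T}\Big[\one_{\{Y(t)\in\R_+^n\ \forall t\in[0,T]\}}\exp\Big(\int_0^T\sum_{i=1}^n\beta_iV_i(Y_i(t))\,\d t\Big)\Big]\,,
\end{equation}
where $\mathbf E^{x,x',T}$ is the measure of the bridge of $Y$ from $x$ to $x'$ in time $T$, with total mass equal to the transition density. The free energy is
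\[
F=\lim_{T\to\infty}\frac1T\log K_T(x,x')\in[0,\infty)\,.
\]
It does not depend on $x,x'$, and it is positive when some of the strings are bound.

We say that the strings are \emph{identical} if $D_j=1$, $V_i=V$ and $\beta_i=\beta$ for all $i,j$, and then write $F_N=F_N(\beta)$. It is classical (see, e.g.,~\cite{KS80} and Lemma~\ref{lem:pair} below) that there is a $\beta_c\in(0,\infty)$ such that $F_2(\beta)>0$ if and only if $\beta>\beta_c$, and that $F_2(\beta)/(\beta-\beta_c)^2$ has a finite positive limit as $\beta\downarrow\beta_c$. Our main result expresses $F_N$ in terms of $F_2$, for all $N$ at once.

\begin{theorem}\label{thm:1}
Consider identical strings with an admissible potential $V$.
\begin{enumerate}[(a)]
\item For all $N\geq2$ and $\beta\geq0$,
\[
\lfloor N/2\rfloor\,F_2\leq F_N\leq\frac{N^3-N}6\,F_2\,.
\]
In particular, the critical point is $\beta_c$ for every $N$.
\item Let $L=\log\frac1{\beta-\beta_c}$ and $s=\big(\frac{\pi}{\sqrt3\,L}\big)^{1/2}$. As $\beta\downarrow\beta_c$, uniformly over $N\geq2$,
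\begin{equation}\label{eq:main}
F_N=(1+o(1))\,\frac{F_2}{2s^2}\Big(N-\frac{\tanh(Ns)}{\tanh s}\Big)\,.
\end{equation}
In particular, the free energy per string $F_\infty=\lim_{N\to\infty}F_N/N$ satisfies
\begin{equation}\label{eq:stack}
F_\infty=\Big(\frac{\sqrt3}{2\pi}+o(1)\Big)\,F_2\,\log\frac1{\beta-\beta_c}\,.
\end{equation}
\end{enumerate}
\end{theorem}

By~\eqref{eq:main}, the Bethe ansatz relation $F_N\sim\frac16(N^3-N)F_2$ holds if and only if $N^2=o(L)$. Thus the window of values of $\beta-\beta_c$ in which it can be observed is exponentially small in $N^2$.

Next we fix $N$ and allow dissimilar strings. Let $F^{(i)}$ and $\beta_{c,i}$ be the free energy and critical point of the pair $(X_i,X_{i+1})$ in isolation. Set
\[
\sigma_i=\tfrac12(D_i+D_{i+1})\,,\qquad \tau_i=(\sigma_iF^{(i)})^{1/2}\,,
\]
so that $\tau_i$ is asymptotically proportional to $\beta_i-\beta_{c,i}$ as $\beta_i\downarrow\beta_{c,i}$. For a positive definite $2\times2$ matrix $M$, define
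\begin{equation}\label{eq:gamma}
\theta(M)=\arccos\Big(\frac{-M_{12}}{\sqrt{M_{11}M_{22}}}\Big)\,,\qquad\gamma(M)=\tfrac12\,\theta(M)\sqrt{\det M}\,.
\end{equation}
Let $\gamma_i=\gamma(A^{(i)})$, where $A^{(i)}$ is the submatrix of $A$ indexed by $\{i,i+1\}$. For identical strings, $\gamma_i=\gamma_*:=\pi/(2\sqrt3)$.

\begin{theorem}\label{thm:2}
Fix $N$, the diffusivities and the admissible potentials. Then $F>0$ if and only if $\beta_i>\beta_{c,i}$ for some $i$. Further, if $\beta_i\geq\beta_{c,i}$ for all $i$ and $\delta:=\max_i(\beta_i-\beta_{c,i})\downarrow0$, then with $L=\log(1/\delta)$ and $\rho=4A^{-1}\tau$,
\begin{equation}\label{eq:two-term}
F=2\langle\tau,A^{-1}\tau\rangle-\frac{1+o(1)}L\sum_{i=1}^{n-1}\gamma_i\,\rho_i\rho_{i+1}\,.
\end{equation}
\end{theorem}

Here every $\rho_i$ is of order $\delta$. These numbers also describe the bound bundle. Let $\P_T^{x,x'}$ be the probability measure on gap paths obtained by normalizing the weight in~\eqref{eq:K}, with the time interval replaced by $[-T,T]$.

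\begin{theorem}\label{thm:3}
In the setting of~\eqref{eq:two-term}, let $\delta>0$ be small enough. As $T\to\infty$, the measures $\P_T^{x,x'}$ converge in total variation on compact time intervals to the law of a stationary Markov process, which does not depend on $x,x'$. Under this law, as $\delta\downarrow0$, the vector $(\rho_iY_i(0))_{i\leq n}$ converges in total variation to a vector of independent standard exponential variables, and $\rho_i\,\E Y_i(0)\to1$ for each $i$.
\end{theorem}

\begin{remark}
Thus, for every $N$ and all tensions, the free energy has exponent $2$ and the mean separation has exponent $1$. The corrections, however, decay only logarithmically, and they depend on $N$ and on the tensions. For identical strings $\rho_i=2\sqrt{F_2}\,i(N-i)$, and~\eqref{eq:two-term} reads
\begin{equation}\label{eq:fixedN}
\frac{F_N}{F_2}=\frac{N^3-N}6\Big(1-\frac{2\pi(N^2-4)+o(1)}{5\sqrt3\,L}\Big)\,.
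\end{equation}
For the symmetric triple of~\cite{NL94}, where $(D_1,D_2,D_3)=(1,q,1)$, $V_1=V_2$ and $\beta_1=\beta_2$, it reads
\[
\frac F{F^{(1)}}=2(1+q)\Big(1-\frac{2\sqrt{1+2q}\,\arccos\frac q{1+q}+o(1)}L\Big)\,.
\]
\end{remark}

The mechanism behind these formulas is familiar in physics. The logarithmic renormalization of the three-body coupling appears in Bhattacharjee's theory of stepped surfaces~\cite{Bhattacharjee96}. Its first order effect on McGuire's energy, the counterpart of~\eqref{eq:fixedN} for zero-range bosons, was computed by Nishida~\cite{Nishida18}. Droplets in which a two-body attraction is balanced by a three-body repulsion go back to Bulgac~\cite{Bulgac02}; see~\cite{MJV21} for the one-dimensional case. The corresponding cubic--quintic functional has been derived rigorously in mean-field limits, where a weak three-body potential is part of the Hamiltonian~\cite{NR24,Nguyen26}. In our setting there is only a fixed pair potential, and the three-body term and its coefficient have to be extracted from it.

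Our proof works with the ground state of the positive semigroup $K_T$. We first divide by a product of two-string ground states. This turns the interaction into a weak attraction plus a \emph{nonnegative} three-string potential (Lemma~\ref{lem:identity}), which already identifies the critical point. The three-string potential is concentrated near the codimension two faces of $\R_+^n$, and its cost is the logarithmic capacity of a planar wedge (Lemmas~\ref{lem:trial} and~\ref{lem:edge}), as in the treatment of the dilute planar Bose gas by Lieb and Yngvason~\cite{LY01}. Uniformity in $N$ comes from Lemma~\ref{lem:block}, an inequality for a block of consecutive gaps with a given sum, in the spirit of the one-block estimate of~\cite{GPV88}. In Theorem~\ref{thm:3}, we pass from a spectral gap to a limit that forgets the boundary conditions as Dembo, Lubetzky and Zeitouni~\cite{DLZ24} did for area-tilted line ensembles.

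Several questions are left open. The sign of the three-string potential relies on~\eqref{eq:adm} and on the restriction to nearest neighbors, so we do not treat potentials with an outer repulsive barrier, or attraction between all pairs. Also, the profile~\eqref{eq:profile} below suggests that the gaps deep inside a large stack are approximately exponential with mean $s^2/\sqrt{F_2}$; for unbounded $N$ we only prove the statements on the free energy.

\section{Proof of main results}

By the Feynman--Kac formula, $K_T$ is the kernel of $e^{-TH}$, where
\[
H=-\frac12\sum_{i,l}A_{il}\partial_i\partial_l-\sum_{i}\beta_iV_i(y_i)\qquad\text{on }L^2(\R_+^n)\,,
\]
with Dirichlet boundary conditions. We write $\nabla_j=\partial_{j-1}-\partial_j$ (with $\partial_0=\partial_N=0$) for the derivative in the position of the $j$-th string, so that $|\nabla f|_A^2:=\langle\nabla f,A\nabla f\rangle=\sum_jD_j(\nabla_jf)^2$. Then
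\begin{equation}\label{eq:spec}
F=-\inf\spec H=\sup\big\{-\langle\Psi,H\Psi\rangle:\ \Psi\in C_c^\infty(\R_+^n),\ \|\Psi\|_2=1\big\}\,.
\end{equation}
Indeed, $K_{T+2}(x,x')=\langle K_1(x,\cdot),e^{-TH}K_1(x',\cdot)\rangle$, where both functions are in $L^2$ and are locally bounded away from zero. This expression is therefore at most $C\|e^{-TH}\|$. For $\Psi$ as in~\eqref{eq:spec}, it is at least $c\langle\Psi,e^{-TH}\Psi\rangle\geq ce^{-T\langle\Psi,H\Psi\rangle}$, by positivity of the kernel and Jensen's inequality.

The corresponding operator on $\{x_1<\cdots<x_N\}$ differs from $H$ only by the free motion of the weighted center of mass, so it has the same spectral bottom. Cutting the bundle into two groups of consecutive strings, and testing with a product of compactly supported functions placed far apart, we get
\begin{equation}\label{eq:superadd}
F\geq F'+F''\,,
\end{equation}
where $F',F''$ are the free energies of the groups (zero for a single string). In particular, $F\geq\max_iF^{(i)}\geq0$ and $F_N\geq\lfloor N/2\rfloor F_2$. As $F_N\leq N\beta\|V\|_\infty$, it also follows that $F_\infty$ exists and is finite.

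The following facts on a single pair are proved in Section~\ref{sec:pair}.

\begin{lemma}\label{lem:pair}
Let $V$ be admissible and $\sigma>0$. Write the spectral bottom of the Dirichlet operator $-\sigma\partial^2-\beta V$ on $(0,\infty)$ as $-\sigma\kappa^2$, with $\kappa\geq0$. There is a $\beta_c\in(0,\infty)$ such that $\kappa>0$ if and only if $\beta>\beta_c$, and $\kappa/(\beta-\beta_c)$ has a finite positive limit as $\beta\downarrow\beta_c$. For each $\beta\geq\beta_c$ there is a nondecreasing solution of
\begin{equation}\label{eq:phi}
\sigma\varphi''-2\sigma\kappa\varphi'+\beta V\varphi=0\,,\qquad\varphi(0)=0\,,\quad\varphi(\infty)=1\,,
\end{equation}
such that, with positive constants $c,C,y_0$ that are locally uniform in $\beta\in[\beta_c,\infty)$,
\begin{equation}\label{eq:phi-bds}
\begin{gathered}
c\,(y\wedge1)\leq\varphi(y)\leq C\,(y\wedge1)\,,\qquad0\leq\varphi'(y)\leq C(1+y)^{-1-\alpha}\,,\\
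u:=\varphi'/\varphi\geq1\quad\text{on }(0,y_0]\,.
\end{gathered}
\end{equation}
\end{lemma}

Suppose that $\beta_i\geq\beta_{c,i}$ for all $i$. Let $\kappa_i,\varphi_i,u_i$ be given by Lemma~\ref{lem:pair} for $(V_i,\sigma_i,\beta_i)$, so that $\tau_i=\sigma_i\kappa_i$. Viewing $\varphi_i$ and $u_i$ as functions of $y_i$, define
\[
w=\prod_{i=1}^n\varphi_i^2\,,\qquad U=\sum_{i=1}^{n-1}D_{i+1}u_iu_{i+1}\geq0\,.
\]
With any $\rho\in\R^n$, extended by $\rho_0=\rho_N=0$, associate
\begin{equation}\label{eq:a-lambda}
a_j=\tfrac12(\rho_{j-1}-\rho_j)\quad(1\leq j\leq N)\,,\qquad\lambda=\tau-\tfrac14A\rho\,.
\end{equation}

\begin{lemma}\label{lem:identity}
Let $f$ be Lipschitz on $\R_+^n$, with $f$ and $\nabla f$ decaying exponentially and $\int f^2w=1$. Then for $\Psi=f\sqrt w$ and every $\rho\in\R^n$, in the sense of quadratic forms,
\begin{equation}\label{eq:identity}
\langle\Psi,H\Psi\rangle=\int\Big[\frac12\sum_{j=1}^ND_j(\nabla_jf+a_jf)^2+Uf^2-2\sum_{i=1}^n\lambda_iu_if^2\Big]w\,\d y-\frac18\langle\rho,A\rho\rangle\,.
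\end{equation}
\end{lemma}

\begin{proof}
We have $A_{ii}=2\sigma_i$ and $A_{i,i+1}=-D_{i+1}$, so~\eqref{eq:phi} gives $H\sqrt w=(U-2\sum_i\tau_iu_i)\sqrt w$ almost everywhere. As $w$ vanishes on the boundary, integration by parts yields
\[
\langle\Psi,H\Psi\rangle=\frac12\int|\nabla f|_A^2\,w+\int f^2\sqrt w\,H\sqrt w\,,
\]
which is~\eqref{eq:identity} for $\rho=0$. For general $\rho$, expand the squares and use
\[
\int f(\nabla_jf)\,w=\int(u_j-u_{j-1})f^2w\,,
\]
together with $D_{i+1}a_{i+1}-D_ia_i=\frac12(A\rho)_i$ and $\sum_jD_ja_j^2=\frac14\langle\rho,A\rho\rangle$.
\end{proof}

Every normalized $\Psi\in C_c^\infty(\R^n_+)$ is of the form considered in the lemma. Choosing $\rho=4A^{-1}\tau$ makes $\lambda=0$, whence
\begin{equation}\label{eq:bethe}
F\leq\Phi:=2\langle\tau,A^{-1}\tau\rangle\,.
\end{equation}
For such $\Psi$, the identity remains valid if some of the $\beta_i$ are zero, upon taking $\varphi_i(y)=y$ and $\kappa_i=0$ for these indices. Hence $F=0$ at every vertex of the box $\prod_i[0,\beta_{c,i}]$. By~\eqref{eq:spec}, $F$ is convex in $(\beta_i)$, so it vanishes on the whole box. Together with $F\geq\max_iF^{(i)}$, this shows that
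\begin{equation}\label{eq:threshold}
F>0\quad\Longleftrightarrow\quad\beta_i>\beta_{c,i}\text{ for some }i\,.
\end{equation}

From now on $\delta$ and $L$ are as in Theorem~\ref{thm:2}; for identical strings $\delta=\beta-\beta_c$. The lower bounds on $F$ will follow from the next estimate.

\begin{lemma}\label{lem:trial}
As $\delta\downarrow0$, uniformly over $\rho\in(0,\delta L^2]^n$,
\[
F\geq\langle\tau,\rho\rangle-\frac18\langle\rho,A\rho\rangle-\frac{1+o(1)}L\sum_{i=1}^{n-1}\gamma_i\rho_i\rho_{i+1}-\frac C{L^2}\sum_{i=1}^n|\lambda_i|\rho_i\,.
\]
For identical strings, the constant $C$ and the $o(1)$ term are uniform in $N$.
\end{lemma}

The matching estimate on the cost of $U$ will be needed both on an orthant and on a simplex, so we state it for the two together. Let $P=\{x\in\R^d:\ell_1(x),\ldots,\ell_m(x)>0\}$, with affine $\ell_i$, be either a simplicial cone ($m=d$) or a bounded simplex ($m=d+1$). Let $S\to\infty$ along a sequence. Let $\varphi_1,\ldots,\varphi_m$ be functions, possibly depending on $S$, which increase to $1$ and satisfy~\eqref{eq:phi-bds} with fixed constants. Let $v_S\to v$ in $\R^m$, where all $v_i>0$ if $P$ is a cone. Define probability measures on $P$ by
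\[
\mu_S(\d x)\propto e^{-\langle v_S,\ell(x)\rangle}\prod_{i=1}^m\varphi_i(S\ell_i(x))^2\,\d x\,,\qquad p(x)\,\d x\propto e^{-\langle v,\ell(x)\rangle}\,\d x\,.
\]
For $d\geq 2$, let $M_i$ be the Gram matrix of $(\nabla\ell_i,\nabla\ell_{i+1})$, and let $p_i$ be the value at $(0,0)$ of the joint density of $(\ell_i,\ell_{i+1})$ under $p$.

\begin{lemma}\label{lem:edge}
In this setting, $\Var_{\mu_S}(f)\leq C\int|\nabla f|^2\,\d\mu_S$ for all large $S$ and all Lipschitz $f$. Moreover, for $d\geq 2$ and any fixed $c_0>0$ and $I\subset\{1,\ldots,m-1\}$, the forms
\[
\cQ_S(f)=\int\Big[\frac12|\nabla f|^2+c_0S^2\sum_{i\in I}u_i(S\ell_i)\,u_{i+1}(S\ell_{i+1})\,f^2\Big]\d\mu_S
\]
satisfy
\[
\liminf_{S\to\infty}\ (\log S)\inf_f\cQ_S(f)\geq\sum_{i\in I}\gamma(M_i)\,p_i\,,
\]
where the infimum is over Lipschitz $f$ with $\int f^2\,\d\mu_S=1$.
\end{lemma}

The key to the uniformity in $N$ is the following inequality for identical strings. Consider $k$ consecutive gaps with sum $S$, parameterized by the positions of the $k-1$ strings between them:
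\[
\Delta_S=\{x\in\R^{k-1}:0<x_1<\cdots<x_{k-1}<S\}\,,\qquad y_j=x_j-x_{j-1}\quad(x_0=0,\ x_k=S)\,.
\]
With $w=\prod_{j=1}^k\varphi(y_j)^2$, $u_j=u(y_j)$ and $a\in\R^{k-1}$, set
\[
Q_a(f)=\int_{\Delta_S}\Big[\frac12|\nabla_xf+af|^2+\sum_{j=1}^{k-1}u_ju_{j+1}f^2\Big]w\,\d x\,,\qquad\cC(f)=2\sum_{j=1}^k\int_{\Delta_S}u_jf^2w\,\d x\,.
\]
Finally, for $s$ as in Theorem~\ref{thm:1}, let
\begin{equation}\label{eq:eta}
\eta=\tfrac12\sinh^2s=(1+o(1))\,\gamma_*/L\,.
\end{equation}

\begin{lemma}\label{lem:block}
For every $\epsilon>0$ there is a $k_0$ such that, for each $k\geq k_0$, there exist $C,\delta_0>0$ with the following property. If $0<\delta<\delta_0$ and $\delta/L\leq r\leq\delta L^2$, then for all $S>0$, $a\in\R^{k-1}$ and Lipschitz $f$,
\[
Q_a(f)-2\eta r\,\cC(f)\geq-\eta\big[(1+\epsilon)kr^2+C|a|^2\big]\int_{\Delta_S}f^2w\,\d x\,.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:1} modulo Lemmas~\ref{lem:pair}, \ref{lem:trial} and~\ref{lem:block}}

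Here $\sigma_i=1$ and $\tau_i=\kappa=\sqrt{F_2}$, while $(A\rho)_i=2\rho_i-\rho_{i-1}-\rho_{i+1}$. Thus $(4A^{-1}\tau)_i=2\kappa\,i(N-i)$ and $\Phi=\kappa^2(N^3-N)/6$. Part~(a) now follows from~\eqref{eq:superadd}, \eqref{eq:bethe} and~\eqref{eq:threshold}.

For part~(b) we use the profile
\begin{equation}\label{eq:profile}
\rho_i=\frac\kappa{2\eta}\Big(1-\frac{\cosh((N-2i)s)}{\cosh(Ns)}\Big)\,,\qquad0\leq i\leq N\,.
\end{equation}
Since $2\cosh(2s)-2=8\eta$, it solves
\begin{equation}\label{eq:EL}
\lambda_i=\kappa-\tfrac14(A\rho)_i=2\eta\rho_i\qquad(1\leq i\leq n)\,.
\end{equation}
Multiplying by $\rho_i$ and summing, and then using $\sum_{i=0}^{N-1}\cosh((N-2i)s)=\sinh(Ns)/\tanh s$, we find that
\begin{equation}\label{eq:G}
G:=\frac18\langle\rho,A\rho\rangle+\eta\sum_i\rho_i^2=\frac\kappa2\sum_i\rho_i=\frac{\kappa^2}{2\sinh^2s}\Big(N-\frac{\tanh(Ns)}{\tanh s}\Big)\,.
\end{equation}
As $s\to0$, it suffices to show that $F_N=(1+o(1))G$ uniformly in $N$. Note that~\eqref{eq:EL} and $\rho\geq0$ give $(\frac12+2\eta)\rho_i\geq\kappa$. For small $\delta$ we thus have $\kappa\leq\rho_i\leq\kappa/(2\eta)$, and since $\kappa\asymp\delta$,
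\begin{equation}\label{eq:range}
\delta/L\leq\rho_i\leq\delta L^2\qquad\text{for all }N\text{ and }1\leq i\leq n\,.
\end{equation}

For the lower bound, apply Lemma~\ref{lem:trial}. Using $\sum_i\rho_i\rho_{i+1}\leq\sum_i\rho_i^2$ along with~\eqref{eq:eta}, \eqref{eq:EL} and~\eqref{eq:G}, we obtain
\[
F_N\geq2G-\frac18\langle\rho,A\rho\rangle-(1+o(1))\,\eta\sum_i\rho_i^2\geq(1-o(1))\,G\,.
\]

For the upper bound, fix $\epsilon>0$ and let $k_0$ be as in Lemma~\ref{lem:block}. If $N\leq k_0$, a Taylor expansion gives $G=(1+o(1))\kappa^2(N^3-N)/6$, so part~(a) suffices. Otherwise, partition $\{1,\ldots,n\}$ into intervals $B$ with $k_0\leq|B|\leq2k_0$. Let $r_B=\max_{i\in B}\rho_i$, and let $a_B$ be the vector of those $a_j$ for which both $j-1$ and $j$ lie in $B$. These indices $j$ label the strings in the interior of the block.

In~\eqref{eq:identity}, discard the squares corresponding to all other strings, as well as the terms of $U$ that involve two different blocks. Next, for $i\in B$, replace $\lambda_i=2\eta\rho_i$ by $2\eta r_B$. As $u_i\geq0$, these steps only decrease the right-hand side. What is left of the integral is a sum over the blocks. In the term of $B$, fix the gaps outside $B$ and the sum $S$ of the gaps in $B$. The remaining variables range over $\Delta_S$, and the retained $\nabla_j$ are the coordinate derivatives on $\Delta_S$. By~\eqref{eq:range} we may apply Lemma~\ref{lem:block}, and integrating over the fixed variables gives
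\[
-\langle\Psi,H\Psi\rangle\leq\frac18\langle\rho,A\rho\rangle+\eta\sum_B\big[(1+\epsilon)|B|r_B^2+C|a_B|^2\big]\,.
\]
For $i\in B$ we have $r_B\leq\rho_i+2|B|^{1/2}|a_B|$, and hence $|B|r_B^2\leq(1+\epsilon)\sum_{i\in B}\rho_i^2+C|a_B|^2$. Also, $\sum_B|a_B|^2\leq\frac14\langle\rho,A\rho\rangle$. By~\eqref{eq:spec}, we conclude that
\[
F_N\leq(1+C\eta)\,\frac18\langle\rho,A\rho\rangle+(1+\epsilon)^2\eta\sum_i\rho_i^2\,,
\]
where $C$ depends only on $\epsilon$ and $V$. For small $\delta$ the right-hand side is at most $(1+\epsilon)^2G$, for all $N$. This proves~\eqref{eq:main}. Dividing by $N$ and letting $N\to\infty$ yields~\eqref{eq:stack}.
\qed

\subsection{Proof of Theorems~\ref{thm:2} and~\ref{thm:3} modulo Lemmas~\ref{lem:pair}, \ref{lem:trial} and~\ref{lem:edge}}

The first assertion of Theorem~\ref{thm:2} is~\eqref{eq:threshold}. Now take $\rho=4A^{-1}\tau$, so that $\lambda=0$. The matrix $A$ is positive definite and tridiagonal, with negative entries next to the diagonal, so all entries of $A^{-1}$ are positive. By Lemma~\ref{lem:pair}, $\rho_i\asymp\delta$ for every $i$. The lower bound on $F$ in~\eqref{eq:two-term} is then immediate from Lemma~\ref{lem:trial}.

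For the upper bound, let $\nu$ be the probability measure with density proportional to $e^{-\langle\rho,y\rangle}w(y)$, and let $\Omega$ be the square root of this density. Since $(\nabla_j+a_j)e^{-\langle\rho,y\rangle/2}=0$, writing $\Psi=h\Omega$ turns~\eqref{eq:identity} into
\begin{equation}\label{eq:nu-form}
\langle\Psi,(H+\Phi)\Psi\rangle=\int\Big[\frac12|\nabla h|_A^2+Uh^2\Big]\d\nu\qquad\text{for }\Psi\in C_c^\infty(\R_+^n)\,.
\end{equation}
It suffices to argue along sequences for which $\rho/\delta$ converges to some $v\in\R_+^n$. Put $S=1/\delta$ and change variables by $y=S\ell(x)$, where $\ell(x)=A^{1/2}x$. Then $\nu$ becomes the measure $\mu_S$ on a cone, with $M_i=A^{(i)}$ and $p_i=v_iv_{i+1}$. The right-hand side of~\eqref{eq:nu-form} is at least $\delta^2\cQ_S(h)$, for $c_0=\min_jD_j$ and $I=\{1,\ldots,n-1\}$. For $n\geq2$, Lemma~\ref{lem:edge} gives
\[
\Phi-F\geq(1-o(1))\,\frac{\delta^2}L\sum_i\gamma_iv_iv_{i+1}\,,
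\]
while $F=\Phi$ for $n=1$. This completes the proof of Theorem~\ref{thm:2}.

Turning to Theorem~\ref{thm:3}, combine~\eqref{eq:nu-form} with $U\geq0$ and the Poincar\'e inequality of Lemma~\ref{lem:edge}. For some $c>0$ and all small $\delta$, we get
\begin{equation}\label{eq:gap}
\langle\Psi,(H+\Phi)\Psi\rangle\geq c\delta^2\big(\|\Psi\|_2^2-\langle\Psi,\Omega\rangle^2\big)\,,
\end{equation}
first on $C_c^\infty$ and then on the whole form domain. On the other hand, the spectral bottom of $H+\Phi$ is $\Phi-F=O(\delta^2/L)$. By the min-max principle, for small $\delta$ the number $-F$ is a simple eigenvalue of $H$, at distance at least $c\delta^2/2$ from the rest of the spectrum. As $K_1>0$, the Perron--Frobenius theorem allows us to take its normalized eigenfunction $\Psi_0=e^{-F}K_1\Psi_0$ strictly positive. Consequently, as $T\to\infty$,
\[
e^{-FT}K_T(x,\cdot)\to\Psi_0(x)\Psi_0\ \text{ in }L^2\,,\qquad e^{-FT}K_T(x,x')\to\Psi_0(x)\Psi_0(x')\,.
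\]
For an event $\Gamma$ determined by the path on $[-t,t]$, let $K^\Gamma$ be the kernel~\eqref{eq:K} on that interval, with $\one_\Gamma$ inserted. Since $0\leq K^\Gamma\leq K_{2t}$, its operator norm is at most $e^{2tF}$. Thus, uniformly in $\Gamma$,
\[
\P_T^{x,x'}(\Gamma)=\frac{\langle K_{T-t}(x,\cdot),K^\Gamma K_{T-t}(x',\cdot)\rangle}{K_{2T}(x,x')}\longrightarrow e^{-2tF}\langle\Psi_0,K^\Gamma\Psi_0\rangle\,.
\]
The limit is the stationary Markov process with transition density $e^{-Ft}K_t(y,y')\Psi_0(y')/\Psi_0(y)$ and marginal $\pi_0=\Psi_0^2\,\d y$.

Applying~\eqref{eq:gap} to $\Psi_0$ gives $1-\langle\Psi_0,\Omega\rangle^2=O(1/L)$, so $\|\pi_0-\nu\|_{\rm TV}=O(L^{-1/2})$. Under $\nu$, the variables $\rho_iy_i$ are independent, with densities proportional to $\varphi_i(z/\rho_i)^2e^{-z}$. By~\eqref{eq:phi-bds}, these densities converge to $e^{-z}$ in $L^1$. Finally, for bounded Lipschitz $g$, the spectral gap gives
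\[
\frac12\int|\nabla g|_A^2\,\d\pi_0=\langle g\Psi_0,(H+F)g\Psi_0\rangle\geq\frac{c\delta^2}2\Var_{\pi_0}(g)\,.
\]
Applied to truncations of $y_i$, this shows that $\Var_{\pi_0}(\rho_iy_i)$ stays bounded. A tight family with bounded variances is bounded in $L^2$, so the means converge as well.
\qed

\subsection{Proof of Lemma~\ref{lem:pair}}\label{sec:pair}

The function $\beta\mapsto\sigma\kappa^2$ is convex, continuous and nonnegative. It vanishes for small $\beta$ by Hardy's inequality, as $V\leq Cy^{-2}$. It is positive for large $\beta$, as seen from a test function supported in $(y_*,\infty)$. This defines $\beta_c$.

Since $\int(1+z)|V(z)|\,\d z<\infty$, for $\beta\geq\beta_c$ the Volterra equation
\[
\varphi(y)=1-\frac\beta\sigma\int_y^\infty\frac{1-e^{-2\kappa(z-y)}}{2\kappa}\,V(z)\varphi(z)\,\d z
\]
(where the fraction is $z-y$ if $\kappa=0$) has a unique bounded solution. It is obtained by iteration, and is continuous in $\beta$ in the supremum norm. It solves the differential equation in~\eqref{eq:phi}, tends to $1$ at infinity, and satisfies
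\begin{equation}\label{eq:phi-prime}
e^{-2\kappa y}\varphi'(y)=\frac\beta\sigma\int_y^\infty e^{-2\kappa z}V(z)\varphi(z)\,\d z\,.
\end{equation}
For $\beta>\beta_c$, the number $-\sigma\kappa^2$ lies below the essential spectrum, so it is an eigenvalue with a positive eigenfunction. Being square integrable, this eigenfunction is a multiple of $\psi=e^{-\kappa y}\varphi$. Hence $\varphi(0)=0$ and $\varphi\geq0$, and by continuity the same holds at $\beta_c$. Uniqueness for the differential equation then forces $\varphi'(0)>0$.

By~\eqref{eq:adm}, the right-hand side of~\eqref{eq:phi-prime} is nonnegative for $y\geq y_*$ and nondecreasing on $[0,y_*]$. As it is positive at $0$, we get $\varphi'\geq0$ everywhere. Thus $0\leq\varphi\leq1$, and~\eqref{eq:phi-prime} gives the upper bound on $\varphi'$. The other bounds in~\eqref{eq:phi-bds} follow because $\varphi''$ is bounded, while $\varphi'(0)$ is positive and continuous in $\beta$.

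Lastly, let $\varphi_c$ be the solution at $\beta_c$. Integrating the derivative of the Wronskian of $\psi$ and $\varphi_c$ gives
\[
\sigma\kappa^2\int\psi\varphi_c=(\beta-\beta_c)\int V\psi\varphi_c\,.
\]
As $\beta\downarrow\beta_c$, we have $\kappa\int\psi\varphi_c\to1$, while $\int V\psi\varphi_c\to\int V\varphi_c^2=\frac\sigma{\beta_c}\int(\varphi_c')^2>0$. Therefore $\sigma\kappa\sim(\beta-\beta_c)\int V\varphi_c^2$.
\qed

\subsection{Proof of Lemma~\ref{lem:trial}}

Let $\nu_i$ be the probability measure with density proportional to $\varphi_i(y)^2e^{-\rho_iy}$. In this proof, $\E$ denotes expectation under $\bigotimes_i\nu_i$. Integrating by parts,
\[
\rho_i\int\varphi_i^2e^{-\rho_iy}\,\d y=\int(\varphi_i^2)'e^{-\rho_iy}\,\d y=1-o(1)\,.
\]
Hence $\E[2u_i]=\rho_i$, and the density of $\nu_i$ is at most $(1+o(1))\rho_i\varphi_i^2$.

Take $\alpha$ such that~\eqref{eq:adm} holds for all the $V_i$, and set $b_0=L^{2/\alpha}$ and $b=\delta^{-1}L^{-4}$. Then $\log(b/b_0)=(1+o(1))L$ and $b\rho_i\leq L^{-2}$. Let $z_i=(A^{(i)})^{-1/2}(y_i,y_{i+1})$. This vector ranges over a planar wedge of angle $\theta(A^{(i)})$, and $\d y_i\,\d y_{i+1}=\sqrt{\det A^{(i)}}\,\d z_i$. Define
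\[
\chi_i=\min\Big\{1,\frac{\log_+(|z_i|/b_0)}{\log(b/b_0)}\Big\}\,,\qquad J=\prod_{i=1}^{n-1}\chi_i\,,
\]
so that
\begin{equation}\label{eq:grad-chi}
|\nabla\chi_i|_A=\frac{\one_{\{b_0<|z_i|<b\}}}{|z_i|\log(b/b_0)}\,.
\end{equation}
Apply Lemma~\ref{lem:identity} with $f$ proportional to $Je^{-\langle\rho,y\rangle/2}$. The resulting $\Psi$ lies in $H_0^1(\R_+^n)$, so
\begin{equation}\label{eq:trial}
F\geq\frac18\langle\rho,A\rho\rangle+\sum_i\lambda_i\frac{\E[2u_iJ^2]}{\E[J^2]}-\frac{\E[\frac12|\nabla J|_A^2+UJ^2]}{\E[J^2]}\,.
\end{equation}

For a set $I$ of at most four indices, let $J^I\geq J$ be the product of those $\chi_l$ that involve no gap $y_i$ with $i\in I$. There is a constant $C_1$ such that $\chi_l=1$ as soon as one of its two gaps exceeds $C_1b$, and $\nu_i([0,C_1b])\leq CL^{-2}$ for every $i$. Thus $\E[J^2]\geq(1-CL^{-2})\E[(J^I)^2]$. By independence, for every function $g\geq0$ of $(y_i)_{i\in I}$,
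\begin{equation}\label{eq:decouple}
\frac{\E[g\,(J^I)^2]}{\E[J^2]}\leq(1+CL^{-2})\,\E[g]\,.
\end{equation}
For $I=\{i-1,i,i+1\}\cap\{1,\ldots,n\}$, we have $J=J^I$ whenever the gaps indexed by $I\setminus\{i\}$ exceed $C_1b$. This gives $\E[2u_iJ^2]\geq(1-CL^{-2})\rho_i\,\E[(J^I)^2]$, and together with~\eqref{eq:decouple},
\begin{equation}\label{eq:contact}
\frac{\E[2u_iJ^2]}{\E[J^2]}=(1+O(L^{-2}))\,\rho_i\,.
\end{equation}

It remains to bound the last term in~\eqref{eq:trial}. As $A$ is tridiagonal, $\langle\nabla\chi_i,A\nabla\chi_l\rangle=0$ for $|i-l|>2$. Expanding $\nabla J$ and applying~\eqref{eq:decouple} with $I=\{i,i+1,l,l+1\}$, we see that this term is at most $1+CL^{-2}$ times
\[
\sum_i\Big(\frac12\E\big[|\nabla\chi_i|_A^2\big]+\sum_{l\in\{i+1,i+2\}}\E\big[|\nabla\chi_i|_A|\nabla\chi_l|_A\big]+D_{i+1}\E\big[u_iu_{i+1}\chi_i^2\big]\Big)\,,
\]
where $i$ and $l$ are at most $n-1$. By~\eqref{eq:grad-chi}, the first summand is at most
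\[
(1+o(1))\,\rho_i\rho_{i+1}\frac{\theta(A^{(i)})\sqrt{\det A^{(i)}}}{2\log(b/b_0)}=(1+o(1))\frac{\gamma_i\rho_i\rho_{i+1}}L\,.
\]
For the second, \eqref{eq:grad-chi} gives $\int|\nabla\chi_l|_A\,\d y_{l+1}\leq C$ uniformly in $y_l$, and $\iint|\nabla\chi_i|_A\,\d y_i\,\d y_{i+1}\leq Cb/L$. Since $\chi_i$ does not depend on $y_{l+1}$, each of its terms is at most
\[
C\rho_i\rho_{i+1}\rho_{l+1}\,b/L\leq CL^{-3}\rho_i\rho_{i+1}\,.
\]
By~\eqref{eq:phi-bds}, the third summand is at most
\[
C\rho_i\rho_{i+1}\iint_{\{|z_i|>b_0\}}\varphi_i'(y_i)\varphi_{i+1}'(y_{i+1})\,\d y_i\,\d y_{i+1}\leq Cb_0^{-\alpha}\rho_i\rho_{i+1}=CL^{-2}\rho_i\rho_{i+1}\,.
\]
Insert these bounds and~\eqref{eq:contact} into~\eqref{eq:trial}, and recall that $\langle\lambda,\rho\rangle=\langle\tau,\rho\rangle-\frac14\langle\rho,A\rho\rangle$. This gives the claim. Each estimate involved at most four gaps, so for identical strings none of the constants depends on $N$.
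\qed

\subsection{Proof of Lemma~\ref{lem:edge}}\label{sec:edge}

We use the following result of Kannan, Lov\'asz and Simonovits~\cite{KLS95} and Bobkov~\cite{Bobkov99}: there is an absolute constant $C$ such that every log-concave probability measure $\mu$ on $\R^d$ satisfies
\begin{equation}\label{eq:KLS}
\Var_\mu(f)\leq C\int|x|^2\,\d\mu\,\int|\nabla f|^2\,\d\mu\,.
\end{equation}
A Poincar\'e inequality persists, up to a constant factor, if the density is multiplied by a function bounded above and below. By~\eqref{eq:phi-bds}, $\varphi_i(y)$ is comparable to the log-concave function $y\wedge1$. As the second moments of $\mu_S$ stay bounded, the first assertion of the lemma follows. We also record that, for any probability measure $\mu$ and any set $\mathcal O$ with $\mu(\mathcal O)>0$,
\begin{equation}\label{eq:pin}
\int f^2\,\d\mu\leq\frac3{\mu(\mathcal O)}\Big(\Var_\mu(f)+\int_{\mathcal O}f^2\,\d\mu\Big)\,,
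\end{equation}
because $\mu(\mathcal O)(\int f\,\d\mu)^2\leq2\Var_\mu(f)+2\int_{\mathcal O}f^2\,\d\mu$.

For the second assertion, take normalized functions $f=f_S\geq0$ (passing to $|f|$ does not change $\cQ_S$). We may assume that $\cQ_S(f)=O(1/\log S)$. By the Poincar\'e inequality, $\|f-1\|_{L^2(\mu_S)}\to0$. The density of $\mu_S$ converges to $p$ locally uniformly in $P$, and so
\begin{equation}\label{eq:to-one}
f\to1\quad\text{in }L^2_{\rm loc}(P)\,.
\end{equation}

For $i\in I$, let $E_i$ be the face on which $\ell_i=\ell_{i+1}=0$ and all other $\ell_l$ are positive. Equip it with its $(d-2)$-dimensional volume, which is a unit mass if $d=2$. Near a point of $E_i$, the set $P$ is the orthogonal product of $E_i$ and a planar wedge $W_i$ of angle $\theta_i=\theta(M_i)$. By a change of variables, $\int_{E_i}p=p_i\sqrt{\det M_i}$.

Fix $\epsilon\in(0,\frac12)$ and compact sets $E_i'\subset E_i$. The faces $E_i$ are pairwise disjoint, so for small $\xi\in(0,\frac12)$ the tubes
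\[
\cT_i=\{e+z:\ e\in E_i',\ z\in W_i,\ |z|<3\xi\}
\]
are disjoint subsets of $P$, and the $\ell_l$ with $l\notin\{i,i+1\}$ are bounded away from zero on $\cT_i$. Decreasing $\xi$ if needed, for all large $S$ the density of $\mu_S$ at $e+z\in\cT_i$ is at least $(1-\epsilon)p(e)\varphi_i(S\ell_i)^2\varphi_{i+1}(S\ell_{i+1})^2$. With $h_e(z)=f(e+z/S)$, it follows that
\begin{equation}\label{eq:tubes}
\cQ_S(f)\geq(1-\epsilon)\sum_{i\in I}\int_{E_i'}\cE_i(h_e)\,p(e)\,\d e\,,
\end{equation}
where
\[
\cE_i(h)=\int_{W_i\cap\{|z|<3\xi S\}}\Big[\frac12|\nabla h|^2+c_0u_iu_{i+1}h^2\Big]\varphi_i^2\varphi_{i+1}^2\,\d z\,.
\]
In this integral, $\varphi_l$ and $u_l$ are evaluated at $\langle\nabla\ell_l,z\rangle$.

We now bound $\cE_i$ from below. By~\eqref{eq:phi-bds} there is a $z_0\in W_i$, independent of $S$, such that $\varphi_i^2\varphi_{i+1}^2\geq1-\epsilon$ on $z_0+W_i$. Let $\bar h(t)$ be the average of $h$ over the arc $z_0+(W_i\cap\{|z|=t\})$. For large $S$ and $1\leq t'\leq2\leq t\leq2\xi S$, Cauchy--Schwarz in polar coordinates about $z_0$ yields
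\[
|\bar h(t)-\bar h(t')|^2\leq\frac{\log t}{\theta_i}\int_{z_0+(W_i\cap\{|z|<t\})}|\nabla h|^2\,\d z\leq\frac{2\log S}{(1-\epsilon)\theta_i}\,\cE_i(h)\,.
\]
Next, consider the normalized weight $\varphi_i^2\varphi_{i+1}^2$ on the bounded convex set $W_i\cap\{|z|<|z_0|+2\}$. It obeys a Poincar\'e inequality by~\eqref{eq:KLS}, and $u_iu_{i+1}\geq1$ on a fixed neighborhood of the tip of the wedge. Hence~\eqref{eq:pin} gives $\int_1^2\bar h(t')^2\,\d t'\leq C\cE_i(h)$, with $C$ independent of $S$. Combining the two bounds, for all large $S$,
\begin{equation}\label{eq:wedge}
\cE_i(h)\geq(1-2\epsilon)\,\frac{\theta_i}{2\log S}\,\bar h(St)^2\qquad\text{for }t\in[\xi,2\xi]\,.
\end{equation}

By~\eqref{eq:to-one}, the nonnegative functions $(e,z)\mapsto f(e+z_0/S+z)$ converge to $1$ in measure on $E_i'\times(W_i\cap\{\xi<|z|<2\xi\})$. Fatou's lemma therefore gives
\[
\liminf_{S\to\infty}\frac1\xi\int_\xi^{2\xi}\int_{E_i'}\bar h_e(St)^2\,p(e)\,\d e\,\d t\geq\int_{E_i'}p\,.
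\]
Averaging~\eqref{eq:wedge} over $t$ and inserting it into~\eqref{eq:tubes}, we get
\[
\liminf_{S\to\infty}\ (\log S)\,\cQ_S(f)\geq(1-\epsilon)(1-2\epsilon)\sum_{i\in I}\frac{\theta_i}2\int_{E_i'}p\,.
\]
Letting $E_i'\uparrow E_i$ and $\epsilon\downarrow0$ completes the proof, in view of~\eqref{eq:gamma}.
\qed

\subsection{Proof of Lemma~\ref{lem:block}}

Fix $k\geq4$, assume that $\beta\in[\beta_c,\beta_c+1]$, and normalize $\int_{\Delta_S}f^2w=1$. In this proof, constants $C$ depend only on $k$ and $V$, and $\|\cdot\|$ is the norm of $L^2(\Delta_S,w\,\d x)$. Note that
\begin{equation}\label{eq:Qa}
\|\nabla f\|\leq\sqrt{2Q_a(f)}+|a|\,,\qquad Q_0(f)\leq2Q_a(f)+|a|^2\,.
\end{equation}
We claim that there is an $S_1=S_1(k,V)\geq2$ such that, for every normalized $f$,
\begin{align}
Q_0(f)&\geq\frac{\gamma_*(k-3)^3}{S^2\log S}&&\text{if }S>S_1\,,\label{eq:b1}\\
\cC(f)&\leq\frac{k^2}S+C\|\nabla f\|&&\text{if }S>S_1\,,\label{eq:b2}\\
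\cC(f)&\leq C\,Q_0(f)&&\text{if }S\leq S_1\,.\label{eq:b3}
\end{align}

For~\eqref{eq:b1}, rescale $\Delta_S$ to $P=\Delta_1$ and apply Lemma~\ref{lem:edge} with $v_S=0$, $c_0=1$ and $I=\{2,\ldots,k-2\}$. For $i\in I$ we have $M_i=\big(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\big)$, so $\gamma(M_i)=\gamma_*$. Under the uniform law on $\Delta_1$, two gaps have joint density $(k-1)(k-2)(1-y-y')^{k-3}$, so $p_i=(k-1)(k-2)$. Hence
\[
\liminf_{S\to\infty}\ S^2(\log S)\inf_fQ_0(f)\geq\gamma_*(k-1)(k-2)(k-3)>\gamma_*(k-3)^3\,.
\]
This is uniform in $\beta$, since Lemma~\ref{lem:edge} allows $\varphi$ to depend on $S$.

For~\eqref{eq:b2}, consider the vector field $Z$ with components $Z_j=j-kx_j/S$. It is bounded by $C$ on $\Delta_S$, its divergence is $-k(k-1)/S$, and $\langle Z,\nabla y_j\rangle=1-ky_j/S$ for $1\leq j\leq k$. As $w$ vanishes on $\partial\Delta_S$, the integral of $\operatorname{div}(Zf^2w)$ is zero. That is,
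\[
\cC(f)=\frac{k(k-1)}S+\frac{2k}S\sum_{j=1}^k\int y_ju_jf^2w-2\int f\langle Z,\nabla f\rangle\,w\,.
\]
By~\eqref{eq:phi-bds}, separating $y\leq\sqrt S$ from $y>\sqrt S$, we have $y\,u(y)\leq\sqrt S\,u(y)+CS^{-\alpha/2}$ for $S\geq1$. Therefore
\[
(1-kS^{-1/2})\,\cC(f)\leq\frac{k(k-1)+CS^{-\alpha/2}}S+C\|\nabla f\|\,,
\]
which gives~\eqref{eq:b2} once $S_1$ is large enough. We now fix $S_1$.

For~\eqref{eq:b3}, let $\zeta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,y_0/2]$ and to $0$ on $[y_0,\infty)$. By~\eqref{eq:phi-bds}, $\zeta\leq u$ and $(1-\zeta)u\leq C$. For $j\leq k-1$, integrating $\partial_{x_j}(\zeta(y_j)f^2w)$ over $\Delta_S$ gives
\[
2\int\zeta(y_j)u_jf^2w=\int\big[2\zeta(y_j)u_{j+1}f^2-\zeta'(y_j)f^2-2\zeta(y_j)f\,\partial_{x_j}f\big]w\leq C(1+Q_0(f))\,.
\]
The case $j=k$ follows by reflection, so $\cC(f)\leq C(1+Q_0(f))$. It remains to bound $Q_0(f)$ away from zero for $S\leq S_1$. In this range, $w$ is comparable to $\prod_jy_j^2$. By~\eqref{eq:KLS}, the normalized measure $w\,\d x$ thus has a Poincar\'e constant at most $C$. By scaling, it gives mass at least $1/C$ to the set $\{y_1,y_2<y_0S/S_1\}$, on which $u_1u_2\geq1$. Now~\eqref{eq:pin} gives $1\leq CQ_0(f)$, and~\eqref{eq:b3} follows.

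We can now prove the lemma. Recall that $\eta\to0$ and $r\to0$ as $\delta\to0$. If $S\leq S_1$, then~\eqref{eq:b3} and~\eqref{eq:Qa} give, for small $\delta$,
\[
2\eta r\,\cC(f)\leq C\eta r\,(Q_a(f)+|a|^2)\leq Q_a(f)+\eta|a|^2\,,
\]
as required. If $S>S_1$, then~\eqref{eq:b2}, \eqref{eq:Qa} and Young's inequality give, for small $\delta$,
\begin{align*}
2\eta r\,\cC(f)&\leq\frac{2\eta rk^2}S+\frac1kQ_a(f)+C\eta^2r^2+C\eta r|a|\\
&\leq\frac{2\eta rk^2}S+\frac1kQ_a(f)+\eta r^2+C\eta|a|^2\,.
\end{align*}
Since $k_0$ may be taken large in terms of $\epsilon$, it suffices to show that, for an absolute constant $C_0$, all $k>C_0$ and all small enough $\delta$,
\begin{equation}\label{eq:last}
\Big(1-\frac1k\Big)Q_a(f)-\frac{2\eta rk^2}S\geq-\frac{k\eta r^2}{1-C_0/k}-C\eta|a|^2\,.
\end{equation}
If $rS\geq2k$, then $2\eta rk^2/S\leq k\eta r^2$. If $|a|S\geq k^{-2}$, then $2\eta rk^2/S\leq2\eta rk^4|a|\leq\eta r^2+k^8\eta|a|^2$. In both cases~\eqref{eq:last} follows from $Q_a(f)\geq0$.

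In the remaining case $S<2k/r\leq2kL/\delta$, so $\log S\leq(1+o(1))L$. Moreover, $|\langle a,x\rangle|\leq|a|\sqrt k\,S\leq1/k$ on $\Delta_S$. The function $\tilde f=e^{\langle a,x\rangle}f$ therefore satisfies $Q_0(\tilde f)\leq e^{2/k}Q_a(f)$ and $\|\tilde f\|^2\geq e^{-2/k}$. Applying~\eqref{eq:b1} to $\tilde f/\|\tilde f\|$ and using~\eqref{eq:eta}, we obtain for small $\delta$ that
\[
\Big(1-\frac1k\Big)Q_a(f)\geq\Big(1-\frac1k\Big)e^{-4/k}\,\frac{\gamma_*(k-3)^3}{S^2\log S}\geq\Big(1-\frac{C_0}k\Big)\frac{\eta k^3}{S^2}\,.
\]
The minimum over $t\in\R$ of $(1-C_0/k)\eta k^3t^2-2\eta rk^2t$ is $-k\eta r^2/(1-C_0/k)$. Taking $t=1/S$ gives~\eqref{eq:last}, and the lemma follows.
\qed

\end{document}
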